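\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title[A Short Proof of the Law of Fractional Logarithm]
{A Short Proof of the Law of Fractional Logarithm for Nested Complex
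Sample Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yang's law of fractional logarithm for nested
complex sample covariance matrices, with both endpoints and both cluster
sets, under the original hypotheses. A third-order Taylor expansion shows
that the extremes of the rescaled largest eigenvalue over all sizes in
$[N,2N)$ are universal up to a polynomially small error. This reduces the
whole theorem to Gaussian entries. In a Gaussian array,
$N^{2/3+\eps}$ new columns erase the dependence of the largest eigenvalue
on the earlier spectrum. We deduce this in one step from the variational
principle and an elementary delocalization bound. The random matrix inputs
are three published estimates for a single matrix: the local law,
rigidity, and the Laguerre tail bounds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

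The upper-left rectangles of an infinite random array give a sequence of
strongly dependent sample covariance matrices. Each rescaled largest
eigenvalue is of order one, but the sequence makes rare excursions whose
size is a fractional power of $\log N$. Yang \cite{Yang} determined the
exact almost-sure size of these excursions for complex entries. We prove
the same theorem by a much shorter argument.

The first law of this kind was found by Paquette and Zeitouni \cite{PZ}
for GUE minors, and its lower constant was established by Baslingker, Basu,
Bhattacharjee, and Krishnapur \cite{BBBKlfl}. The extension to Wigner
minors is due to Bao, Cipolloni, Erd\H{o}s, Henheik, and Kolupaiev
\cite{BCEHK}, and that to Gaussian $\beta$ corners to Bao and Xu
\cite{BX}. The constants have the same origin in all these models.
The largest eigenvalue decorrelates after about $N^{2/3}$ steps
\cite{FN,BCEHKdec}, so the sizes in $[N,2N)$ provide about $N^{1/3}$
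trials. The extremes lie where the Tracy--Widom tails equal $N^{-1/3}$.

The proof in \cite{Yang}, the only earlier one that we know for covariance
matrices, obtains Gaussian decorrelation from the analysis of two-level
Laguerre kernels in a companion paper \cite{YangG}. It reaches general
entries through two comparisons, one for a count on a sparse grid and one
for tail probabilities below $N^{-1/3}$. Both rest on a recursive expansion
of unmatched resolvent terms, extending \cite{SX}. The present proof needs
no kernels and no recursion, and it makes only one comparison.

\subsection*{Main theorem}

For positive $m,n$ and an $m\times n$ matrix $X$, put
\[
 a(m,n)=(\sqrt m+\sqrt n)^2,\qquad
 b(m,n)=(\sqrt m+\sqrt n)(m^{-1/2}+n^{-1/2})^{1/3},
\]
\[
 \chi(X)=\frac{\lambda_{\max}(XX^*)-a(m,n)}{b(m,n)}.
\]
Thus $\chi(X)$ is the largest eigenvalue of $n^{-1}XX^*$, centered by
$a(m,n)/n$ and scaled by $b(m,n)/n$.

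\begin{thm}[Yang {\cite[Theorem 1.1]{Yang}}]\label{thm:main}
Suppose that the complex random variables $(x_{ij})_{i,j\ge1}$ are
independent and that, for some finite constants $C_p$,
\begin{equation}\label{eq:moments}
 \E x_{ij}=0,\quad \E|x_{ij}|^2=1,\quad \E x_{ij}^2=0,\quad
 \E|x_{ij}|^p\le C_p\quad(p\ge1).
\end{equation}
Suppose that the positive integers $M_N$ satisfy $M_N/N\to\gamma>0$ and
$0\le M_{N+1}-M_N\le K$ for a constant $K$. Write
\[
 X^{(N)}=(x_{ij})_{i\le M_N,\,j\le N},\qquad \chi_N=\chi(X^{(N)}),
\]
\[
 r_N=(\log N)^{2/3},\quad s_N=(\log N)^{1/3},\quad
 A=(1/4)^{2/3},\quad B=4^{1/3}.
\]
Then, almost surely,
\begin{equation}\label{eq:endpoints}
 \limsup_{N\to\infty}\frac{\chi_N}{r_N}=A,\qquad
 \liminf_{N\to\infty}\frac{\chi_N}{s_N}=-B,
\end{equation}
and
\begin{equation}\label{eq:clusters}
\begin{aligned}
 \bigcap_{m\ge3}\cl_{\R}\{\chi_N/r_N: N\ge m\}&=[0,A],\\
 \bigcap_{m\ge3}\cl_{\R}\{\chi_N/s_N: N\ge m\}&=[-B,\infty).
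\end{aligned}
\end{equation}
\end{thm}

\paragraph{\itshape Comparison of block extremes.}
We compare the maximum and the minimum of $\chi_n$ over all
$n\in[N,2N)$ with their Gaussian counterparts. No union bound over sizes
follows this comparison. Any error $N^{-c}$ is therefore enough, since it
is summable along $N=2^l$, and an expansion to third order achieves such an
error.

The idea of comparing one function of many nested matrices comes from
\cite[Proposition 4.10]{Yang}. We implement it with known devices: the
smoothed counts of edge universality \cite{EYY,PY}, the smooth maximum of
\cite{Cha,CCK}, the Bernoulli interpolation of Knowles and Yin \cite{KY},
and the standard resummation of third-moment terms by an isotropic local
law.

\smallskip
\paragraph{\itshape Gaussian decorrelation.}
In the eigenbasis of the old Gram matrix, appending $k$ Gaussian columns
gives $D+YY^*$, where $D$ is diagonal and $Y$ is an independent Gaussian
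matrix. The squared coordinates of its top eigenvector are at most about
$N^{2/3}/k$. By rigidity, only a few upper eigenvalues in $D$ fluctuate on
the Tracy--Widom scale. When $k\gg N^{2/3}$ the eigenvector gives them
little weight, so $D$ can be replaced by an independent copy.

Restarting from an independent spectrum with the same future randomness is
the strategy of Bao and Xu \cite{BX}, who justify it for $\beta$ corners by
accumulating contractions over many rank-one steps. Eigenvector overlaps
also drive the dynamical arguments of \cite{BCEHKdec,BCEHK}. Our
contribution is to add all $k$ columns at once, so that the delocalization
argument of Erd\H{o}s, Schlein, and Yau \cite{ESY} suffices. For nearby
sizes we keep the secular-equation method of \cite{BCEHK} and
\cite[Lemma 7.2]{Yang}, and for the cluster sets we keep the crossing
argument of \cite[Proposition 2.4]{Yang}. Both are proved below.

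\smallskip
\paragraph{\itshape Organization of the proof.}
The three quoted estimates are stated in Section~\ref{sec:inputs}.
Sections~\ref{sec:counts} and~\ref{sec:comparison} contain the comparison,
and Section~\ref{sec:gaussian} treats the Gaussian array.
Section~\ref{sec:blocks} locates the extremes on a block, from which
Section~\ref{sec:main} derives Theorem~\ref{thm:main}.

\smallskip
\paragraph{\itshape Notation.}
A matrix or array is \emph{Gaussian} if its entries are independent
standard circular complex Gaussians. It is \emph{admissible} if its entries
are independent and satisfy \eqref{eq:moments}. We enlarge the $C_p$ so
that Gaussian matrices are admissible. The eigenvalues of a Hermitian
matrix $H$ are $\lambda_1(H)\ge\lambda_2(H)\ge\cdots$.

Throughout, $N$ is large and the dimensions $m,n$ lie between fixed
positive multiples of $N$. An event holds \emph{with overwhelming
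probability} if its complement has probability $O(N^{-L})$ for every $L$.
We write $U\prec V$ or $U=O_\prec(V)$ if, for each $\delta>0$,
$|U|\le N^\delta V$ with overwhelming probability. These bounds are uniform
in dimensions, indices, deterministic parameters, and admissible laws.
Polynomially many of them may therefore be used simultaneously.

\section{Normalization and single-matrix estimates}\label{sec:inputs}

The functions $a=a(m,n)\asymp N$ and $b=b(m,n)\asymp N^{1/3}$ are
symmetric in $m,n$, so $\chi(X^*)=\chi(X)$. Differentiation gives
\begin{equation}\label{eq:ab}
\begin{aligned}
 a(m,n)-a(m,n-1)&=1+\sqrt{m/n}+O(N^{-1}),\\
 b(m,n)/b(m,n-1)&=1+O(N^{-1}).
\end{aligned}
\end{equation}

We measure the spectral parameter in edge units. For an $m\times n$ matrix
$X$ and $\Im\zeta>0$, put $z=a+b\zeta$ and
\[
 G(\zeta)=
 \begin{pmatrix}-I_m&n^{-1/2}X\\ n^{-1/2}X^*&-n^{-1}zI_n\end{pmatrix}^{-1},
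\]
\[
 \Pi=-\diag\Bigl(\bigl(1+\sqrt{n/m}\bigr)I_m,\,
                 \bigl(1+\sqrt{m/n}\bigr)^{-1}I_n\Bigr).
\]
In entries of $G$, the letter $i$ denotes the index attached to row $i$ of
$X$, and $j$ the index attached to column $j$. By Schur's formula, the
lower-right block of $G$ is $n(X^*X-z)^{-1}$, and
\begin{equation}\label{eq:det}
 \det G(\zeta)^{-1}=(-1)^mn^{-n}\det(X^*X-z).
\end{equation}

\begin{thm}[Local law at the edge]\label{thm:local}
Fix $0<\eps<1/3$. If $X$ is admissible, $|\zeta|\le N^\eps$, and
$\Im\zeta\ge N^{-\eps}$, then for deterministic unit vectors
$u,v\in\C^{m+n}$,
\[
 u^*\bigl(G(\zeta)-\Pi\bigr)v=O_\prec(N^{-1/3+\eps}).
\]
\end{thm}

This is \cite[Theorem 3.14(i)]{KY} for identity population covariance and
the rightmost edge, in the complex case described in Section~2.1 of that
paper. To match the statements, put $\omega=z/n$ and let $\mathfrak m$ be
the Marchenko--Pastur transform at $\omega$. The cited theorem has
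$\diag(-(1+\mathfrak m)^{-1}I_m,\mathfrak m I_n)$ in place of $\Pi$, with
error $(\Im\mathfrak m/(n\Im\omega))^{1/2}+(n\Im\omega)^{-1}$. In our range
$n\Im\omega\ge cN^{1/3-\eps}$, and the square-root behavior at the edge
gives $\mathfrak m=-(1+\sqrt{m/n})^{-1}+O(N^{-1/3+\eps/2})$.

The second input is \cite[Theorem 2.10]{BEKYY}. We use it only on the upper
half of the spectrum, where $m/n$ is allowed to approach one.

\begin{thm}[Rigidity]\label{thm:rigidity}
Let $X$ be admissible and $i_*=\lfloor\min(m,n)/2\rfloor$. For $i\le i_*$,
\[
 \lambda_i(XX^*)-\bar\lambda_i=O_\prec(N^{1/3}i^{-1/3}).
\]
Here the Marchenko--Pastur quantiles $\bar\lambda_i$ depend only on
$i,m,n$ and satisfy $a-\bar\lambda_i\asymp N^{1/3}i^{2/3}$.
In particular, $\chi(X)=O_\prec(1)$.
\end{thm}

The last input consists of parts (ii) of Theorems 1.1, 1.3, 1.4, and 1.5 in
\cite{BBBK}, with $\beta=2$.

\begin{thm}[Gaussian tails]\label{thm:tails}
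Let $X$ be Gaussian. If $y\to\infty$ with $y\le\log N$, then, uniformly in
$m,n$,
\[
 \Prob(\chi(X)\ge y)=e^{-(4/3+o(1))y^{3/2}},\qquad
 \Prob(\chi(X)\le-y)=e^{-(1/12+o(1))y^3}.
\]
\end{thm}

To treat both tails together, set $\ell^+=Ar_N$, $\ell^-=Bs_N$, $p^+=3/2$,
and $p^-=3$. For Gaussian $X$ and fixed $t>0$, Theorem~\ref{thm:tails}
reads
\begin{equation}\label{eq:tails}
 \Prob\bigl(\pm\chi(X)\ge t\ell^\pm\bigr)=N^{-t^{p^\pm}/3+o(1)}.
\end{equation}

\section{Smoothed counts and a determinant identity}\label{sec:counts}

Fix a threshold $E$ with $|E|\le\log N$, and put
\[
 \kappa=\tfrac1{100},\qquad \eta=N^{-\kappa},\qquad R=N^{\kappa/2},\qquad
 \Psi=N^{-1/3+2\kappa}.
\]
Let $\zeta_0=E+\ii\eta$ and $\zeta_1=R+\ii\eta$. If $\nu_1,\dots,\nu_n$ are
the eigenvalues of $(X^*X-a)/b$, define
\begin{equation}\label{eq:Z}
\begin{aligned}
 Z(X)&=\frac1\pi\sum_{l}\int_E^R\frac{\eta\dd y}{(\nu_l-y)^2+\eta^2}\\
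     &=\frac1\pi\sum_{l}\bigl[\arg(\nu_l-\zeta_0)-\arg(\nu_l-\zeta_1)\bigr].
\end{aligned}
\end{equation}
This count detects on which side of $E$ the largest eigenvalue lies.

\begin{lem}[Detection of the largest eigenvalue]\label{lem:detect}
For admissible $X$, with overwhelming probability,
\[
 \chi(X)\ge E+1\ \Longrightarrow\ Z(X)\ge\tfrac34,\qquad
 \chi(X)\le E-1\ \Longrightarrow\ Z(X)\le\tfrac14.
\]
\end{lem}

\begin{proof}
By rigidity we may assume $\chi(X)\le R-1$. If also $\chi(X)\ge E+1$, the
largest eigenvalue contributes at least
$\frac2\pi\arctan(1/\eta)\ge\frac34$ to $Z(X)$.

If $\chi(X)\le E-1$, then $2(\nu_l-y)^2\ge(\nu_l-E)^2+1$ for every $l$ and
every $y\ge E$. Hence
\[
 Z(X)\le2\eta R\sum_l\frac1{(\nu_l-E)^2+1}
     =2\eta R\,\frac bn\sum_j\Im G_{jj}(E+\ii).
\]
Since $\Pi$ is real, Theorem~\ref{thm:local} with $\eps=\kappa/4$ shows
that the right side is $O_\prec(N^{-\kappa/4})$.
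\end{proof}

By \eqref{eq:det} and \eqref{eq:Z}, $\pi Z$ is the argument of a ratio of
determinants. Its dependence on one entry is therefore explicit.

\begin{lem}[Change of one entry]\label{lem:entry}
Suppose that all entries of $G(\zeta_0)-\Pi$ and $G(\zeta_1)-\Pi$ have
modulus at most $\Psi$, and put $\Gamma=G(\zeta_0)-G(\zeta_1)$. For
$w\in\C$, let $Z_{ij}(w)$ be the value of $Z$ after $\sqrt N\,w$ is added
to the $(i,j)$ entry of $X$. On a disk $|w|\le c_0$ of fixed radius, the
derivatives of $Z_{ij}$ in $(\Re w,\Im w)$ of orders one to four are
$O(\Psi)$. The cubic term of its Taylor expansion at zero is
\begin{equation}\label{eq:cubic}
 \frac{N^{3/2}}{\pi n\sqrt m}\,|w|^2
 \Im\bigl(w\Gamma_{ji}+\bar w\Gamma_{ij}\bigr)+O(\Psi^2|w|^3).
\end{equation}
\end{lem}

\begin{proof}
Put $v=\sqrt{N/n}\,w$ and $\rho=\Pi_{ii}\Pi_{jj}=\sqrt{n/m}$. Choose $c_0$
so that $\rho|v|^2\le1/2$ on the disk. The change adds $v$ and $\bar v$ to
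the $(i,j)$ and $(j,i)$ entries of $G(\zeta)^{-1}$. It multiplies the
determinant of this matrix by
\[
 1+vG_{ji}+\bar vG_{ij}+|v|^2(G_{ij}G_{ji}-G_{ii}G_{jj})
 =(1-\rho|v|^2)(1+h_\zeta),
\]
where
\[
 h_\zeta=\frac{vG_{ji}+\bar vG_{ij}+\theta|v|^2}{1-\rho|v|^2},\qquad
 \theta=\rho-G_{ii}G_{jj}+G_{ij}G_{ji}.
\]
At $\zeta_0$ and $\zeta_1$ the numbers $G_{ij},G_{ji},\theta$ are
$O(\Psi)$. So are $h_\zeta$ and its first four derivatives on the disk.
Moreover,
\[
 \pi\bigl(Z_{ij}(w)-Z_{ij}(0)\bigr)
 =\Im\log(1+h_{\zeta_0})-\Im\log(1+h_{\zeta_1}),
\]
because the two sides are continuous, agree modulo $2\pi$, and vanish at
zero. The first four derivatives of $\log(1+h_\zeta)-h_\zeta$ are
$O(\Psi^2)$, and the cubic term of $h_\zeta$ is
$\rho|v|^2(vG_{ji}+\bar vG_{ij})$. Both assertions follow.
\end{proof}

\section{Green function comparison on a block}\label{sec:comparison}

Let $\mathcal I_N=[N,2N)\cap\N$. For an array $\bx$ with upper-left
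$M_n\times n$ rectangles $X^{(n)}$, define the block extremes
\[
 V_N^\pm(\bx)=\max_{n\in\mathcal I_N}\bigl(\pm\chi(X^{(n)})\bigr).
\]

\begin{prop}[Comparison of block extremes]\label{prop:comparison}
For any admissible arrays $\bx,\bx'$, either sign, and $|y|\le\log N$,
\[
 \Prob\bigl(V_N^\pm(\bx)\le y-1\bigr)
 \le\Prob\bigl(V_N^\pm(\bx')\le y+1\bigr)+N^{-1/10}.
\]
\end{prop}

\begin{proof}
\noindent\textbf{Step 1. A smooth indicator.}
Take $E=\pm y$ in \eqref{eq:Z}. For $u\in\R^{\mathcal I_N}$, put
\[
 S(u)=\sum_{n\in\mathcal I_N}N^{\pm8(u_n-1/2)},\qquad
 \Phi(u)=\frac1{1+S(u)},
\]
and let $F(\bx)\in[0,1]$ be the value of $\Phi$ at $u_n=Z(X^{(n)})$.
By Lemma~\ref{lem:detect}, with overwhelming probability,
$V_N^\pm\le y-1$ implies $S\le N^{-1}$, and $V_N^\pm>y+1$ implies
$S\ge N^2$. Thus, for each admissible array,
\[
 \Prob(V_N^\pm\le y-1)-2N^{-1}\le\E F\le\Prob(V_N^\pm\le y+1)+2N^{-1}.
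\]
It suffices to prove $\E F(\bx)-\E F(\bx')=o(N^{-1/10})$.

The absolute values of all partial derivatives of $S$ of order $l$ sum to
$(8\log N)^lS$. The $q$th derivative of $s\mapsto(1+s)^{-1}$ has modulus at
most $q!\,s^{-q}$. The chain rule therefore gives, at every point,
\begin{equation}\label{eq:Phi}
 \sum_{n_1,\dots,n_l\in\mathcal I_N}
 |\partial_{n_1}\cdots\partial_{n_l}\Phi|\le C(\log N)^l,
 \qquad 1\le l\le4.
\end{equation}

\noindent\textbf{Step 2. Interpolation.}
For $t\in[0,1]$, let $\bxi$ be independent of $(\bx,\bx')$ and have
independent entries with laws $t\Law(x_{ij})+(1-t)\Law(x'_{ij})$. This
array is admissible. Let $f_{ij}(w)$ be the value of $F$ at $\bxi$ after
$\sqrt N\,w$ is added to the $(i,j)$ entry. Only $O(N^2)$ entries affect
$F$, and differentiating their product law gives
\begin{equation}\label{eq:interpolation}
 \frac{\mathrm d}{\mathrm dt}\E F(\bxi)
 =\sum_{i,j}\E\left[
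   f_{ij}\Bigl(\frac{x_{ij}-\xi_{ij}}{\sqrt N}\Bigr)
  -f_{ij}\Bigl(\frac{x'_{ij}-\xi_{ij}}{\sqrt N}\Bigr)\right].
\end{equation}

Put $\tau_{ij}=\E[|x_{ij}|^2x_{ij}]-\E[|x'_{ij}|^2x'_{ij}]=O(1)$.
Let $\Omega$ be the event that, for every $n\in\mathcal I_N$, the
$M_n\times n$ rectangle of $\bxi$ satisfies the hypothesis of
Lemma~\ref{lem:entry} and its matrix $\Gamma^{(n)}$ satisfies
\begin{equation}\label{eq:isotropic}
 \Bigl|\sum_{j\le n}
   \bigl(\tau_{ij}\Gamma^{(n)}_{ji}+\bar\tau_{ij}\Gamma^{(n)}_{ij}\bigr)
 \Bigr|\le\sqrt N\,\Psi\qquad(i\le M_n).
\end{equation}
The vector $(\tau_{ij})_{j\le n}$ is deterministic and has norm
$O(\sqrt N)$. Theorem~\ref{thm:local} with $\eps=\kappa$ thus shows that
$\Omega$ has overwhelming probability, uniformly in $t$. Since
$0\le F\le1$, its complement contributes $O(N^{-1})$ to
\eqref{eq:interpolation}. From now on we work on $\Omega$, which depends
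only on $\bxi$.

\noindent\textbf{Step 3. Taylor expansion.}
Write $\Lambda=\Psi\log N$. By Lemma~\ref{lem:entry} and \eqref{eq:Phi},
the terms of the chain rule for $f_{ij}$ that contain $l$ differentiated
counts sum to $O(\Lambda^l)$. Hence the derivatives of $f_{ij}$ of orders
one to four are $O(\Lambda)$ on $|w|\le c_0$. If $T_{ij}$ is the Taylor
polynomial of $f_{ij}$ of degree three at zero, it follows that
\[
 |f_{ij}(w)-T_{ij}(w)|\le C\bigl(\Lambda|w|^4+|w|^5\bigr)
 \qquad\text{for all }w\in\C.
\]
For $|w|>c_0$ this uses only that $f_{ij}$ and the coefficients of $T_{ij}$
are bounded. Replacing $f_{ij}$ by $T_{ij}$ in \eqref{eq:interpolation}
therefore costs $O(\Lambda+N^{-1/2})$.

Let $Q_{ij}$ be the cubic term of $T_{ij}$. The same chain rule and
\eqref{eq:cubic} give
\[
 Q_{ij}(w)=\sum_n\frac{N^{3/2}\partial_n\Phi}{\pi n\sqrt{M_n}}\,|w|^2
   \Im\bigl(w\Gamma^{(n)}_{ji}+\bar w\Gamma^{(n)}_{ij}\bigr)
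   +O(\Lambda^2|w|^3).
\]
The sum is over the rectangles that contain $(i,j)$. The derivatives
$\partial_n\Phi$ are evaluated at the counts of $\bxi$, so they do not
depend on $(i,j)$.

The difference $T_{ij}((x-\xi_{ij})/\sqrt N)-Q_{ij}(x/\sqrt N)$ is a
polynomial of degree at most two in $(x,\bar x)$, with coefficients
determined by $\bxi$. By \eqref{eq:moments}, it has the same conditional
expectation at $x=x_{ij}$ and at $x=x'_{ij}$. Given $\bxi$, the total
contribution of the Taylor polynomials is consequently
\[
 \sum_{n\in\mathcal I_N}\frac{\partial_n\Phi}{\pi n\sqrt{M_n}}
 \sum_{i\le M_n}\Im\sum_{j\le n}
   \bigl(\tau_{ij}\Gamma^{(n)}_{ji}+\bar\tau_{ij}\Gamma^{(n)}_{ij}\bigr)
 +O(N^{1/2}\Lambda^2).
\]
By \eqref{eq:Phi} and \eqref{eq:isotropic}, the first term is $O(\Lambda)$.
Altogether, \eqref{eq:interpolation} is
\[
 O(N^{1/2}\Lambda^2)=O\bigl(N^{-1/6+4\kappa}(\log N)^2\bigr)=o(N^{-1/10}).
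\]
Integrating over $t\in[0,1]$ completes the proof.
\end{proof}

\section{Gaussian increments and decorrelation}\label{sec:gaussian}

In this section the array is Gaussian.

\subsection{Nearby sizes}

Over distances below $N^{2/3}$ a one-sided bound is enough. It lets us
compare a high value with a later grid point and a low value with an
earlier one.

\begin{lem}[Short increments]\label{lem:short}
Fix $0<\eps<1/8$. With overwhelming probability,
$\chi_{n'}\ge\chi_n-1$ whenever $N\le n\le n'\le2N$ and
$n'-n\le N^{2/3-\eps}$.
\end{lem}

\begin{proof}
First consider one new column. Let $X=[X_0,g]$ be a Gaussian $m\times n$
matrix with last column $g$, and put $\lambda=\lambda_1(XX^*)$ and
$\alpha=1+\sqrt{m/n}$. Let $d_i=\lambda_i(X_0X_0^*)$, choose corresponding
orthonormal eigenvectors $u_i$ as functions of $X_0$, and set
$W_i=|u_i^*g|^2$. Given $X_0$, the variable $W_1$ is exponential with mean
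one. Almost surely $\lambda\ge d_1+W_1>d_1$, so $\lambda$ satisfies the
secular equation $\sum_iW_i/(\lambda-d_i)=1$.

For small fixed $\delta>0$, take $\zeta=N^\delta/2+\ii$ and $z=a+b\zeta$.
If $j$ is the index of the last column, Schur's formula and
Theorem~\ref{thm:local} give
\[
 1-\sum_i\frac{W_i}{z-d_i}=-\frac n{zG_{jj}(\zeta)}
 =\frac1\alpha+O_\prec(N^{-1/3+\delta}),
\]
where we used $a=n\alpha^2$. By rigidity, $\Re z\ge\lambda$ with
overwhelming probability. Then $\Re(z-d_i)^{-1}\le(\lambda-d_i)^{-1}$ for
every $i$. Since $|z-d_1|\ge b$ and $W_1\prec1$,
\[
 \frac{W_1}{\lambda-d_1}=1-\sum_{i\ge2}\frac{W_i}{\lambda-d_i}
 \le\Re\Bigl(1-\sum_{i}\frac{W_i}{z-d_i}\Bigr)+\frac{W_1}b
 =\frac1\alpha+O_\prec(N^{-1/3+\delta}).
\]
As $\delta$ is arbitrary, $\lambda-d_1\ge\alpha W_1-O_\prec(N^{-1/3})$.
Combining this with \eqref{eq:ab} and $\chi(X_0)=O_\prec(1)$, we obtain
\begin{equation}\label{eq:step}
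 \chi(X)-\chi(X_0)\ge\frac\alpha b\,(W_1-1)-O_\prec(N^{-2/3}).
\end{equation}
Taking adjoints gives the corresponding bound for one new row.

Now pass from $X^{(n)}$ to $X^{(n')}$ by a fixed sequence of
$T\le(K+1)N^{2/3-\eps}$ row and column additions. Each variable $W_1$ is
exponential given the previously exposed entries, so these $T$ variables
are independent. Their coefficients in \eqref{eq:step} are deterministic
and $O(N^{-1/3})$. Summing \eqref{eq:step} and applying Bernstein's
inequality gives
\[
 \chi_{n'}-\chi_n\ge-O_\prec\bigl(N^{-1/3}\sqrt T+N^{-2/3}T\bigr)
 =-O_\prec(N^{-\eps/2}).
\]
A union bound over $n,n'$ finishes the proof.
\end{proof}

\subsection{Separated sizes}

Fix $0<\eps<1/8$ and put $k=\lceil N^{2/3+\eps}\rceil$. After $k$ columns
have been appended, the earlier spectrum has a negligible effect on the
scale $N^{1/3}$.

\begin{prop}[Change of the initial spectrum]\label{prop:restart}
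Let $X,X',Y$ be independent Gaussian matrices of sizes $m\times n$,
$m\times n$, and $m\times k$. Put $d_i=\lambda_i(XX^*)$ and
$D=\diag(d_1,\dots,d_m)$, and define $d_i'$ and $D'$ in the same way from
$X'$. Then
\[
 \lambda_1(D+YY^*)-\lambda_1(D'+YY^*)=O_\prec(N^{1/3-\eps/3}).
\]
\end{prop}

\begin{proof}
Let $H=D+YY^*$, let $\lambda=\lambda_1(H)$, and let $u=(u_i)$ be a
corresponding unit eigenvector. Using $u$ as a test vector for $D'+YY^*$
gives
\begin{equation}\label{eq:variational}
 \lambda-\lambda_1(D'+YY^*)\le\sum_i|u_i|^2\,|d_i-d_i'|.
\end{equation}
By symmetry between $D$ and $D'$, it suffices to bound this sum.

Write $XX^*=UDU^*$, with $U$ a unitary matrix determined by $X$. The matrix
$\widehat X=[X,UY]$ is Gaussian of size $m\times(n+k)$, and
$\widehat X\widehat X^*=UHU^*$. Thus Theorem~\ref{thm:rigidity} applies to
the eigenvalues of $H$.

\noindent\textbf{Step 1. Delocalization.}
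We claim that
\begin{equation}\label{eq:deloc}
 |u_i|^2\prec N^{2/3}/k\le N^{-\eps}\qquad(1\le i\le m).
\end{equation}
Fix $i$ and a positive integer $q$ independent of $N$. Let $y^*$ be row $i$
of $Y$. A subscript $0$ denotes deletion of index $i$, so that
$H_0=D_0+Y_0Y_0^*$. The eigenvalue equation gives
\[
 (\lambda-H_0)u_0=u_i\,Y_0y.
\]
Let $P$ project onto the top $q$ eigenvectors of $H_0$. By interlacing,
their eigenvalues lie in $[\lambda_{q+1}(H),\lambda]$. Applying $P$ and
using rigidity, we get
\begin{equation}\label{eq:projected}
 |u_i|\,\|PY_0y\|\le\lambda_1(H)-\lambda_{q+1}(H)\prec N^{1/3}.
\end{equation}
Given $(D,Y_0)$, the vector $PY_0y$ is centered complex Gaussian with
covariance
\[
 PY_0Y_0^*P=P(H_0-D_0)P\ge\bigl(\lambda_q(H_0)-d_1\bigr)P.
\]
The event $\{\lambda_q(H_0)-d_1\ge k/2\}$ depends only on $(D,Y_0)$. It has
overwhelming probability, because
\[
 \lambda_q(H_0)-d_1\ge\lambda_{q+1}(H)-d_1
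 =a(m,n+k)-a(m,n)+O_\prec(N^{1/3})
\]
and $a(m,n+k)-a(m,n)\ge k$. On this event, in an eigenbasis of its
covariance, $PY_0y$ has $q$ conditionally independent coordinates of
variance at least $k/2$. For $\delta>0$, the conditional probability of
$\|PY_0y\|^2\le kN^{-\delta}$ is then at most $(2N^{-\delta})^q$. Since $q$
can be arbitrarily large, \eqref{eq:projected} proves \eqref{eq:deloc}.

\noindent\textbf{Step 2. The upper half of the spectrum.}
For $i\le i_*=\lfloor\min(m,n)/2\rfloor$, rigidity gives
$|d_i-d_i'|\prec N^{1/3}i^{-1/3}$. Use \eqref{eq:deloc} for $i\le N^\eps$
and $\|u\|=1$ for the other indices. This yields
\[
 \sum_{i\le i_*}|u_i|^2|d_i-d_i'|
 \prec N^{1/3}\Bigl(N^{-\eps}\sum_{i\le N^\eps}i^{-1/3}+N^{-\eps/3}\Bigr)
 \le CN^{1/3-\eps/3}.
\]

\noindent\textbf{Step 3. The rest of the spectrum.}
Each $\sqrt{d_i}$ is a $1$-Lipschitz function of $X$ in the Frobenius norm.
Gaussian concentration and $d_1+d_1'\prec N$ give $|d_i-d_i'|\prec\sqrt N$
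for all $i$.

To bound the weight of the indices $i>i_*$, write
$\widehat X^*Uu=\sqrt\lambda\,v$. Here $v$ is the top right singular vector
of $\widehat X$, which is uniform on the unit sphere up to a phase. Its
coordinates are therefore $O_\prec(N^{-1/2})$. The last $k$ coordinates of
$\widehat X^*Uu$ form the vector $Y^*u$, so
\[
 \sum_i(\lambda-d_i)|u_i|^2=\|Y^*u\|^2=\lambda\sum_{j>n}|v_j|^2\prec k.
\]
All terms on the left are nonnegative. For $i>i_*$, rigidity gives
$\lambda-d_i\ge d_1-d_{i_*}\ge cN$ with overwhelming probability. Hence
\[
 \sum_{i>i_*}|u_i|^2|d_i-d_i'|\prec\frac kN\sqrt N\le2N^{1/3-\eps/3},
\]
where the last inequality uses $\eps<1/8$. Together with Step~2, this
bounds \eqref{eq:variational}.
\end{proof}

Applying the proposition to consecutive groups of columns produces
independent trials with the correct marginal laws.

\begin{cor}[Independent copies on a grid]\label{cor:independent}
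Put $n_j=N+jk$ and $J=\lfloor(N-1)/k\rfloor$. On an extension of the
probability space there are independent variables
$\widehat\chi_1,\dots,\widehat\chi_J$ such that $\widehat\chi_j$ has the
law of $\chi_{n_j}$ and, with overwhelming probability,
$|\widehat\chi_j-\chi_{n_j}|\le1$ for all $1\le j\le J$.
\end{cor}

\begin{proof}
Let $\mathcal F_j$ be generated by the first $n_j$ columns of the infinite
array. Let $X_j$ consist of the first $n_{j-1}$ columns of $X^{(n_j)}$, and
diagonalize $X_jX_j^*=U_jD_jU_j^*$ as above. These matrices are
$\mathcal F_{j-1}$-measurable. Define $Y_j$ by
\[
 X^{(n_j)}=[X_j,U_jY_j].
\]
By unitary invariance, $Y_j$ is Gaussian and independent of
$\mathcal F_{j-1}$. It is also $\mathcal F_j$-measurable, so
$Y_1,\dots,Y_J$ are independent.

Take copies $D_j'$ of $D_j$, independent of one another and of the array,
and put
\[
 \widehat\chi_j
 =\frac{\lambda_1(D_j'+Y_jY_j^*)-a(M_{n_j},n_j)}{b(M_{n_j},n_j)}.
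\]
These variables are independent. The same formula with $D_j$ in place of
$D_j'$ gives $\chi_{n_j}$, so the laws agree.
Proposition~\ref{prop:restart} gives
$\widehat\chi_j-\chi_{n_j}=O_\prec(N^{-\eps/3})$.
\end{proof}

\section{Extremes on dyadic intervals}\label{sec:blocks}

For the Gaussian array, a union bound on a fine grid bounds $V_N^\pm$ from
above, and independent trials on a coarse grid bound it from below. One
comparison then transfers both bounds.

\begin{prop}[Concentration of block extremes]\label{prop:blocks}
Let $\bx$ be admissible and fix $0<\delta<1$. For either sign and all large
$N$,
\[
 \Prob\bigl(|V_N^\pm(\bx)-\ell^\pm|>2\delta\ell^\pm\bigr)\le N^{-\delta/10}.
\]
\end{prop}

\begin{proof}
Put $\eps=\delta/10$, and first consider a Gaussian array $\bg$.

Choose a set $\mathcal T$ of $O(N^{1/3+\eps})$ integers in $[N,2N]$ that
contains both endpoints and has gaps at most $N^{2/3-\eps}$. On the event
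of Lemma~\ref{lem:short}, if $n$ lies between consecutive points $n_-<n_+$
of $\mathcal T$, then $\chi_{n_-}-1\le\chi_n\le\chi_{n_+}+1$. Hence
$V_N^\pm(\bg)\le1+\max_{n\in\mathcal T}(\pm\chi_n)$ on that event. Since
$(1+\delta)^{p^\pm}\ge1+\delta$, equation \eqref{eq:tails} gives
\[
 \Prob\bigl(V_N^\pm(\bg)>(1+\delta)\ell^\pm+1\bigr)
 \le N^{\eps-\delta/3+o(1)}+N^{-1}\le N^{-\delta/5}.
\]

Next take the $J\asymp N^{1/3-\eps}$ independent variables of
Corollary~\ref{cor:independent}. Since $(1-\delta)^{p^\pm}<1-\delta$, each
event $\{\pm\widehat\chi_j\ge(1-\delta)\ell^\pm\}$ has probability at least
$N^{-(1-\delta)/3}$ by \eqref{eq:tails}. Therefore
\[
 \Prob\bigl(V_N^\pm(\bg)<(1-\delta)\ell^\pm-1\bigr)
 \le\exp\bigl(-JN^{-(1-\delta)/3}\bigr)+N^{-1}\le2N^{-1}.
\]

Apply Proposition~\ref{prop:comparison} to the pair $(\bg,\bx)$ at
$y=(1+\delta)\ell^\pm+2$, and to the pair $(\bx,\bg)$ at
$y=(1-\delta)\ell^\pm-3$. We obtain
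\[
 \Prob\bigl(|V_N^\pm(\bx)-\ell^\pm|>\delta\ell^\pm+4\bigr)
 \le N^{-\delta/5}+2N^{-1}+2N^{-1/10}.
\]
The claim follows because $\ell^\pm\to\infty$ and $\delta<1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\noindent\textbf{Step 1. Endpoints.}
The bounds of Proposition~\ref{prop:blocks} are summable along $N=2^l$.
Apply the first Borel--Cantelli lemma for each rational $\delta\in(0,1)$.
Almost surely, along these $N$,
\[
 \frac1{r_N}\max_{n\in\mathcal I_N}\chi_n\longrightarrow A,\qquad
 \frac1{s_N}\min_{n\in\mathcal I_N}\chi_n\longrightarrow-B.
\]
The blocks $\mathcal I_{2^l}$ partition the positive integers, and
$\log n/\log N\to1$ uniformly for $n\in\mathcal I_N$. This proves
\eqref{eq:endpoints}.

\noindent\textbf{Step 2. Cluster sets.}
Fix an outcome for which \eqref{eq:endpoints} holds. Since $s_N/r_N\to0$,
\begin{equation}\label{eq:other-ends}
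 \chi_N=O(r_N),\qquad
 \liminf_{N\to\infty}\frac{\chi_N}{r_N}=0,\qquad
 \limsup_{N\to\infty}\frac{\chi_N}{s_N}=\infty.
\end{equation}
Write $a_N=a(M_N,N)$ and $b_N=b(M_N,N)$. The matrix $X^{(N+1)}$ arises from
$X^{(N)}$ by adding one column and at most $K$ rows, which cannot decrease
the operator norm. By \eqref{eq:ab},
\[
 \chi_{N+1}\ge\frac{b_N}{b_{N+1}}\chi_N-\frac{a_{N+1}-a_N}{b_{N+1}}
 \ge\chi_N-O(N^{-1/3}).
\]
The ratios $r_{N+1}/r_N$ and $s_{N+1}/s_N$ are $1+O(N^{-1})$. Hence both
$y_N=\chi_N/r_N$ and $y_N=\chi_N/s_N$ satisfy $y_{N+1}\ge y_N-o(1)$.

If $\liminf y_N<c<\limsup y_N$, there are infinitely many $N$ with
$y_N\ge c>y_{N+1}$, and $y_{N+1}\to c$ along them. The set of real cluster
points is closed, so it equals $[\liminf y_N,\limsup y_N]\cap\R$. Now
\eqref{eq:endpoints} and \eqref{eq:other-ends} give \eqref{eq:clusters}.
\end{proof}

\end{document}
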